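\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Kinf}{\mathcal{K}_\infty}
\newcommand{\KL}{\mathcal{KL}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A short proof of the small gain theorem for interconnections with mixed ISS characterizations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider networks of input-to-state stable (ISS) systems in which some subsystems combine their gains by summation and the others by maximization. Dashkovskiy, Kosmykov and Wirth proved that such a network is ISS under a small gain condition that asks for a margin only at the subsystems of summation type. We give a short, self-contained proof of this theorem. The usual induction over subnetworks is replaced by one application of the pigeonhole principle. The detour through asymptotic gain properties and superposition theorems is replaced by the observation that a bounded nonnegative quantity drops by a fixed amount in each time window. The proof also gives an explicit ISS gain for the network.
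\end{abstract}

\section{Introduction}
Input-to-state stability (ISS) \cite{Son89} describes how the state of a nonlinear system is bounded in terms of its initial value and its input. A feedback interconnection of ISS systems may be unstable, and small gain theorems give conditions on the gains that exclude this. In this paper we ask how little is needed to prove such a theorem for a finite network.

The case of two systems was settled in \cite{JTP94} and, in terms of Lyapunov functions, in \cite{JMW96}. Networks of $n$ systems were treated in \cite{DRW07}. There the condition depends on how the gains enter the ISS estimates: sums call for a margin $\id+\alpha$, whereas maxima do not. Dashkovskiy, Kosmykov and Wirth \cite[Theorem~4.4]{DKW11} allowed both kinds of estimates in one network and showed that the margin is needed only where sums occur. This is the theorem we prove.

The proof in \cite{DKW11} follows \cite{DRW07} and has two main ingredients. The first is a bound on the solutions of a monotone vector inequality, obtained by an induction over nested index sets and the corresponding blocks of the gain operator; see \cite{Ruf10,Kaw25} for related results on more general operators. The bound is applied once to get global stability and once more to get an asymptotic gain. The second ingredient is the superposition theorem of Sontag and Wang \cite{SoW96}, by which these two properties imply ISS. This substantial result supplies the uniformity of the convergence, and the information on the gain is lost in applying it \cite[Remark~4.5]{DKW11}.

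The most elementary earlier route known to us is that of Mironchenko \cite{Mir21} for unmixed formulations, see also \cite{MKG21}. It avoids \cite{SoW96} but keeps the first ingredient. After global stability it establishes an asymptotic gain that is uniform over bounded inputs, extends this to all inputs, and concludes with a characterization of ISS from \cite{MiW18}. Alternatively, the mixed case can be reduced to the maximum case \cite[Proposition~3.5]{DKW11}, where cyclic small gain theorems such as \cite{KaJ11} apply. That reduction rests on the existence theorem for $\Omega$-paths in \cite{DRW10}.

We simplify both ingredients. For the first, we note that the $n$ components of a vector must leave one of $n$ suitable intervals empty. After the components below this gap are deleted, a single use of the small gain condition gives the bound. For the second, we follow one solution and add up the suprema of its $n$ components over the remaining time. As long as the state is still going to be large compared with the input, this sum drops by a fixed amount in each time window. Counting the windows gives a convergence time that is valid for all inputs at once. No asymptotic gain property, characterization of ISS or $\Omega$-path is used.

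Section~\ref{sec:prelim} fixes the notation and states the problem. The lemma on the gain operator is proved in Section~\ref{sec:gain} and the small gain theorem in Section~\ref{sec:sgt}. Section~\ref{sec:concl} concludes the paper.

\section{Preliminaries and problem statement}\label{sec:prelim}

\subsection{Notation}
Let $\R_+:=[0,\infty)$. Vectors in $\R^n_+$ are compared componentwise, so $v\not\geq w$ means that $v_i<w_i$ for some $i$. For $w\in\R^n_+$ we put $|w|:=\max_i w_i$. The essential supremum norm of an input $u$ is $\|u\|_\infty$.

The class $\K$ consists of the continuous, strictly increasing functions $\R_+\to\R_+$ that vanish at $0$, and $\Kinf$ consists of the unbounded ones among them. As in \cite{DKW11}, we write $\beta\in\KL$ if $\beta(\cdot,t)\in\K$ for every $t\ge0$ and $\beta(R,\cdot)$ is nonincreasing with limit $0$ for every $R\geq0$. The $k$-fold composition of a function $h$ is denoted by $h^k$, with $h^0=\id$.

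\subsection{Problem statement}
Consider the interconnection
\begin{equation}\label{eq:sys}
\dot x_i=f_i(x_1,\dots,x_n,u_i),\qquad x_i\in\R^{N_i},\quad u_i\in\R^{m_i},\quad i=1,\dots,n,
\end{equation}
with state $x=(x_1,\dots,x_n)$ and measurable, essentially bounded input $u=(u_1,\dots,u_n)$. Each $f_i$ is continuous, and locally Lipschitz in $x$ uniformly for bounded $u_i$. Thus maximal solutions exist and are unique, and a bounded maximal solution is defined on all of $\R_+$. We fix norms on the spaces $\R^{N_i}$ and use $|x|:=\max_i|x_i|$. Another choice of norm would only introduce constant factors.

\begin{definition}
System \eqref{eq:sys} is \emph{ISS} if its solutions exist on $\R_+$ and there are $\beta\in\KL$ and $\gamma\in\K$ such that
\[
|x(t)|\le\beta(|x(0)|,t)+\gamma(\|u\|_\infty)
\]
for all initial values, all inputs and all $t\geq0$.
\end{definition}

Let $\{1,\dots,n\}$ be the disjoint union of $I_\Sigma$ and $I_{\max}$, either of which may be empty. For $a,a'\in\R_+$ write
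\[
a\oplus_i a':=\begin{cases}a+a', & i\in I_\Sigma,\\ \max\{a,a'\}, & i\in I_{\max}.\end{cases}
\]
This operation is associative, commutative, continuous and monotone. It has the neutral element $0$ and satisfies $a\oplus_i a'\le a+a'$. Gains $\gamma_{ij}\in\K\cup\{0\}$ with $\gamma_{ii}=0$ define the continuous and monotone \emph{gain operator} $\Gamma:\R^n_+\to\R^n_+$ by
\[
\Gamma_i(s):=\gamma_{i1}(s_1)\oplus_i\dots\oplus_i\gamma_{in}(s_n).
\]
Let $X[\tau,t]\in\R^n_+$ be the vector whose $j$th component is the supremum of $|x_j|$ over $[\tau,t]$. The $i$th subsystem is \emph{ISS with the gains $\gamma_{ij}$} if there are $\beta_i\in\KL$ and $\gamma_i\in\K\cup\{0\}$ such that
\begin{equation}\label{eq:sub}
|x_i(t)|\le\beta_i(|x_i(0)|,t)\oplus_i\Gamma_i(X[0,t])\oplus_i\gamma_i(\|u\|_\infty),\qquad t\geq 0,
\end{equation}
for all $x_i(0)$, all $u$ and all functions $x_j$, $j\ne i$, regarded as inputs.

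For $\alpha\in\Kinf$ let $D_\alpha$ be the bijection of $\R^n_+$ that applies $\id+\alpha$ to the components in $I_\Sigma$ and leaves the others unchanged. The small gain condition of \cite{DKW11} is that, for some $\alpha\in\Kinf$,
\begin{equation}\label{eq:sgc}
\Gamma(D_\alpha(s))\not\geq s\qquad\text{for all } s\in\R^n_+\setminus\{0\}.
\end{equation}
The problem is to show that \eqref{eq:sub} and \eqref{eq:sgc} imply ISS of \eqref{eq:sys}.

\section{Gain operators}\label{sec:gain}
In this section we show that \eqref{eq:sgc} leaves room for an input in every row of $\Gamma$. Define the $\Kinf$ functions
\begin{equation}\label{eq:phi}
g(c):=c+|\Gamma(c,\dots,c)|,\qquad h:=g+\alpha^{-1}\circ g,\qquad \phi:=h^n,\qquad\rho:=\phi^{-1}.
\end{equation}
Note that $c<g(c)<h(c)$ for $c>0$.

\begin{lemma}\label{lem:gap}
Assume \eqref{eq:sgc}. Then for every $w\in\R^n_+\setminus\{0\}$ there is an index $i$ with
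\begin{equation}\label{eq:gap}
\Gamma_i(w)\oplus_i\rho(|w|)<w_i .
\end{equation}
\end{lemma}

\begin{IEEEproof}
Put $r:=\rho(|w|)>0$. The $n$ open intervals $(h^k(r),h^{k+1}(r))$, $k=0,\dots,n-1$, are disjoint, and the largest component $|w|=h^n(r)$ of $w$ lies in none of them. Hence one of them contains no component of $w$. Call it $(c,h(c))$, so that $r\le c<|w|$.

Let $z\ne0$ be obtained from $w$ by setting to zero all components that are at most $c$. The vectors $z$ and $w-z$ have disjoint supports and $|w-z|\le c$. Therefore, for every $i$,
\begin{equation}\label{eq:split}
\Gamma_i(w)\oplus_i r=\Gamma_i(z)\oplus_i\Gamma_i(w-z)\oplus_i r\le\Gamma_i(z)\oplus_i g(c).
\end{equation}
By \eqref{eq:sgc} with $s:=D_\alpha^{-1}(z)$ there is an $i$ with $\Gamma_i(z)<s_i$. In particular $z_i>0$, so this component lies above the gap: $z_i=w_i\geq h(c)$.

If $i\in I_{\max}$, then $\Gamma_i(z)<s_i=w_i$ and $g(c)<h(c)\le w_i$. If $i\in I_\Sigma$, then
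\[
(\id+\alpha)(s_i)=w_i\geq h(c)=(\id+\alpha)\bigl(\alpha^{-1}(g(c))\bigr),
\]
so $g(c)\le\alpha(s_i)$ and $\Gamma_i(z)+g(c)<s_i+\alpha(s_i)=w_i$. In both cases the right-hand side of \eqref{eq:split} is less than $w_i$.
\end{IEEEproof}

\begin{remark}
Lemma~\ref{lem:gap} takes the place of \cite[Lemma~13]{DRW07} and \cite[Lemma~3.2]{DKW11}. The ideas of treating small components as inputs and of absorbing inputs into the margin $\alpha$ come from those proofs, which also arrive at an $n$-fold composition. The difference is that the gap identifies the right set of components in advance, so that the induction disappears.
\end{remark}

\begin{example}
The function $\phi$ is not optimal, but its exponential growth in $n$ cannot be avoided. For $n\geq2$ let $\gamma_{i+1,i}=2\,\id$, $i<n$, and let all other gains vanish. The first nonzero component of $s$ shows that \eqref{eq:sgc} holds with $\alpha=\id$, and \eqref{eq:phi} gives $\phi=6^n\,\id$. The vector $w=(1,2,\dots,2^{n-1})$ satisfies $w_i\le\Gamma_i(w)\oplus_i1$ for all $i$. So any $\rho\in\Kinf$ for which the lemma holds has $\rho^{-1}(1)>2^{n-1}$.
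\end{example}

\section{Small gain theorem}\label{sec:sgt}
We now prove \cite[Theorem~4.4]{DKW11}, together with a formula for the gain.

\begin{theorem}\label{thm:main}
Let the subsystems of \eqref{eq:sys} satisfy \eqref{eq:sub} and let $\Gamma$ satisfy \eqref{eq:sgc}. Then \eqref{eq:sys} is ISS. More precisely, all solutions exist on $\R_+$, and there is a $\beta\in\KL$ such that
\begin{equation}\label{eq:iss}
|x(t)|\le\max\Bigl\{\beta(|x(0)|,t),\ \phi\bigl(2\max_i\gamma_i(\|u\|_\infty)\bigr)\Bigr\}
\end{equation}
for all initial values, all inputs and all $t\geq0$, where $\phi$ is given by \eqref{eq:phi}.
\end{theorem}

\begin{IEEEproof}
Let $b:=\max_i\beta_i\in\KL$. For a solution $x$ with input $u$ we always write $r:=\max_i\gamma_i(\|u\|_\infty)$. By time invariance, \eqref{eq:sub} may be applied from any initial time $\tau$. This gives, for all $i$ and all $0\le\tau\le t$ in the interval of existence,
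\begin{equation}\label{eq:restart}
|x_i(t)|\le\Gamma_i(X[\tau,t])\oplus_i\bigl(b(|x(\tau)|,t-\tau)+r\bigr).
\end{equation}

\emph{Step 1: Solutions are bounded.}
Set $\tau=0$ in \eqref{eq:restart} and take the supremum over $[0,t]$. Then $w:=X[0,t]$ satisfies $w_i\le\Gamma_i(w)\oplus_i(b(|x(0)|,0)+r)$ for all $i$. By Lemma~\ref{lem:gap} this forces
\begin{equation}\label{eq:gs}
\rho(|X[0,t]|)\le b(|x(0)|,0)+r .
\end{equation}
The right-hand side is independent of $t$, so the solution is bounded and exists on $\R_+$.

\emph{Step 2: Large values occur only in a bounded time interval.}
Fix $R\geq0$ and $\eps>0$, and put $M=M(R):=\phi(2b(R,0))$. By Lemma~\ref{lem:gap} the continuous function
\[
\delta(w):=\max_i\Bigl(w_i-\bigl(\Gamma_i(w)\oplus_i\rho(|w|)\bigr)\Bigr)
\]
has a lower bound $d>0$ on the compact set $P:=\{w\in\R^n_+:\eps\le|w|\le M\}$. Choose $T>0$ with $2b(M,T)\le\rho(\eps)$. The numbers $d$ and $T$ depend only on $R$ and $\eps$. We claim that, for every solution and every $t\ge0$,
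\begin{equation}\label{eq:claim}
|x(0)|\le R,\quad |x(t)|\geq\max\{\eps,\phi(2r)\}
\quad\Longrightarrow\quad
|x(t)|\le M,\quad t<\frac{nMT}{d}.
\end{equation}

Assume the left-hand side, and consider the nonincreasing functions $w_i(\tau):=\sup_{t'\geq\tau}|x_i(t')|$. For $\tau\in[0,t]$ we have $|w(\tau)|\geq|x(t)|$, and hence
\[
|w(\tau)|\geq\eps\qquad\text{and}\qquad r\le\tfrac12\rho(|w(\tau)|).
\]
In particular \eqref{eq:gs} gives $\rho(|w(0)|)\le b(R,0)+\frac12\rho(|w(0)|)$, that is, $|w(0)|\le M$. Thus $|x(t)|\le M$, and for all $\tau\in[0,t]$ we have
\[
w(\tau)\in P\qquad\text{and}\qquad b(M,T)+r\le\rho(|w(\tau)|).
\]
Applying \eqref{eq:restart} with initial time $\tau$ at all times $t'\geq\tau+T$, we obtain
\[
w_i(\tau+T)\le\Gamma_i(w(\tau))\oplus_i\rho(|w(\tau)|),\qquad i=1,\dots,n.
\]
Since $\delta(w(\tau))\geq d$, the right-hand side is at most $w_i(\tau)-d$ for some $i$. No component of $w$ increases, so the sum $S:=w_1+\dots+w_n$ satisfies
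\[
S(\tau+T)\le S(\tau)-d\qquad\text{for all }\tau\in[0,t].
\]
Use this for $\tau=0,T,\dots,\lfloor t/T\rfloor T$. As $0\le S\le nM$, we get $(\lfloor t/T\rfloor+1)\,d\le nM$, which proves \eqref{eq:claim}.

\emph{Step 3: The function $\beta$.}
Let $B(R,t)$ be the supremum of $|x(t')|$ over all inputs, all solutions with $|x(0)|\le R$, and all times $t'\geq t$ at which $|x(t')|>\phi(2r)$, where $\sup\emptyset:=0$. By definition, \eqref{eq:iss} holds with $B$ in place of $\beta$, and $B$ is nondecreasing in $R$ and nonincreasing in $t$. Taking $\eps=|x(t')|$ in \eqref{eq:claim} shows that $B(R,t)\le M(R)$. For fixed $\eps$, \eqref{eq:claim} gives $B(R,t)\le\eps$ once $t\geq nMT/d$. Thus $B(R,t)\to0$ as $t\to\infty$. Now put
\[
\beta(R,t):=Re^{-t}+\int_1^2B(\lambda R,t)\,d\lambda .
\]
The integral has the same monotonicity properties as $B$ and lies between $B(R,t)$ and $B(2R,t)\le M(2R)$. Hence it vanishes at $R=0$ and tends to $0$ both as $R\to0$ and as $t\to\infty$. For $R>0$ it equals $R^{-1}\int_R^{2R}B(p,t)\,dp$, which is continuous in $R$. Therefore $\beta\in\KL$ and $\beta\geq B$, and \eqref{eq:iss} follows.
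\end{IEEEproof}

\begin{remark}
Step~1 is the boundedness argument of \cite{DRW07}, and the averaging in Step~3 is a standard device, cf.\ \cite{LSW96}. Restarting the estimates as in \eqref{eq:restart} and iterating over time windows goes back to \cite{JTP94}, see also \cite{SoI02}. The closest relative of Step~2 is in \cite{MKG21}, where ISS is derived from a limit property of the decreasing solutions of a discrete-time inequality governed by $\Gamma$. Here the decrease of $S$ bounds the number of windows directly, along a single solution and with no restriction on the size of the input.
\end{remark}

\begin{remark}
The differential equation enters only through \eqref{eq:restart}, the continuity of solutions, and the fact that bounded solutions can be continued. The compact set $P$ lies in $\R^n_+$ and not in the state space. The proof therefore applies unchanged to finite networks with normed state spaces that have these three properties.
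\end{remark}

\section{Conclusion}\label{sec:concl}
We have proved the small gain theorem of \cite{DKW11} for mixed ISS characterizations by two counting arguments, one on the components of a vector and one on time windows. The pure summation and maximization theorems are the cases $I_{\max}=\emptyset$ and $I_\Sigma=\emptyset$. The proof relies on no earlier result of ISS theory, and it expresses a gain of the network through the gains of the subsystems and the margin $\alpha$. The construction of ISS Lyapunov functions in \cite{DKW11} starts from different hypotheses and has not been considered here.

\end{document}
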